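# Integration of the nonlinear Einstein equations in the weak field domain using the "Einstein" gauge

Claude

*Autonomous unpublished manuscript*

## Abstract

Hitzer and Dehnen integrated the linearized Einstein equations in a Lorentz covariant gauge with $\det g=-1$. We extend this gauge to the full equations. The extension found in the literature on unimodular gravity is shown to have an ill-posed linearization. We replace it by a Poincaré covariant, polynomial one, which is attained by solving a single hyperbolic Monge–Ampère equation. The new gauge exists locally for all Cauchy data. For small asymptotically flat data without symmetry it exists globally, and we determine the asymptotic form of the metric. Static spheres are treated exactly.

## I. Introduction

Weak gravitational fields are usually computed in the de Donder or harmonic gauge. That gauge also works beyond the linear approximation. It exists locally for all Cauchy data (Choquet-Bruhat, 1952) and globally for small data (Lindblad and Rodnianski, 2010).

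Hitzer and Dehnen (1998) gave a Lorentz covariant alternative for the linearized equations. They combined the condition $\det g=-1$ of Einstein (1916), which makes the field equations polynomial, with a supplementary condition involving the Newtonian potential. They left the nonlinear form of their gauge open.

The determinant condition alone is easily arranged. The difficulty is to complete it covariantly so that the Cauchy problem can be solved. Baulieu (2020) and Kugo, Nakayama and Ohta (2021) use a covariant nonlinear completion for perturbative quantization. Herrera and Bonder (2024) study the local Cauchy problem of unimodular gravity in a $3+1$ decomposition. Global stability of Minkowski space is known in several other gauges, from Christodoulou and Klainerman (1993) to Luk, Oh and Warnick (2026). We know of no global existence theorem, beyond the linear approximation, for a covariant completion of Einstein's condition.

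We first show that the conditions of Kugo, Nakayama and Ohta have an ill-posed linearization about a flat solution (Theorem 1). We then give a different completion, which exists locally without any smallness assumption (Theorem 2). Our main result is that it exists globally on the small-data space-times of Lindblad and Rodnianski (Theorem 4). Their stability theorem is used and is not proved again.

The new coordinates are obtained from harmonic ones by a gradient map, an idea taken from the polar factorization of Brenier (1991). In Lorentzian signature this leads to a hyperbolic Monge–Ampère equation. Figalli and Kehle (2022) solved a related equation locally. We need a global solution (Theorem 3) with a source that decays only like $1/r$. The Hessian of the solution need not decay at all, so the null condition theorems of Christodoulou (1986) and Klainerman (1986) do not apply.

## II. The Einstein equations in the supplemented Einstein gauge

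Indices on partial derivatives are raised with $\eta=\mathrm{diag}(1,-1,-1,-1)$, and $\Box=\partial^\alpha\partial_\alpha$.

### 2.1 The linear gauge

For $g=\eta+\gamma$ the conditions of Hitzer and Dehnen are

$$\eta^{\mu\nu}\gamma_{\mu\nu}=0,\qquad \partial_\nu\gamma^{\mu\nu}=2\partial^\mu f. \tag{2.1}$$

They imply $\Box f=-4\pi GT$, where $T$ is the trace of the energy momentum tensor. If $\gamma^D$ is the retarded de Donder solution, their solution can be written as

$$\gamma_{\mu\nu}=\gamma^D_{\mu\nu}-2\partial_\mu\partial_\nu\chi,\qquad \Box\chi=-2f. \tag{2.2}$$

The convolution of the retarded Green function with itself is $1/8\pi$ times the characteristic function of the future cone. Therefore $\chi(x)=G\int_{J^-(x)}T\,d^4x'$, the integral being over the solid past cone.

For a smooth source of compact support, let $r\to\infty$ in the direction $\omega$ with $u=t-r$ fixed. Then

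$$\partial_t^2\chi\to G\int \partial_tT(u+\omega\cdot\mathbf x',\mathbf x')\,d^3x'. \tag{2.3}$$

So the metric does not in general tend to $\eta$ along outgoing light rays. A nonlinear theory has to allow for this.

### 2.2 Failure of the direct extension

Kugo, Nakayama and Ohta (2021, eq. (2.2)) impose

$$\det g=-1,\qquad \partial_\nu g^{\mu\nu}=g^{\mu\nu}\partial_\nu S. \tag{2.4}$$

This linearizes to (2.1) with $S=-2f$.

**Theorem 1.** *The vacuum equations together with (2.4) have a flat solution about which their linearization is ill posed. It has solutions, indexed by $k\to\infty$, whose derivatives of each fixed order are polynomially bounded in $k$ on $x^0=1$. At every later time the metric perturbation grows faster than any power of $k$.*

*Proof.* Put $t=x^0>0$ and $z=x^1$. The metric

$$ds^2=t^{-1}dt^2-t\,dz^2-(dx^2)^2-(dx^3)^2$$

is flat and satisfies (2.4) with $S=\log t$. The second condition in (2.4) says that the four scalars $x^\mu$ obey $\nabla^\alpha(e^{-S}\nabla_\alpha x^\mu)=0$. Keep the geometry fixed, and vary $x^\mu$ by $\xi^\mu$ and $S$ by $\varphi$. The linearized vacuum equations then hold automatically, and (2.4) becomes

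$$\partial_\mu\xi^\mu=0,\qquad g^{\alpha\beta}\partial_\alpha\partial_\beta\xi^\mu=g^{\mu\nu}\partial_\nu\varphi .$$

Take $\xi^2=\xi^3=0$ and

$$\xi^0=t^me^{ikz},\quad \xi^1=\frac{im}{k}t^{m-1}e^{ikz},\quad \varphi=-\frac m{k^2}\big[(m-1)(m-2)+k^2\big]t^{m-1}e^{ikz}.$$

All equations hold identically except the one with $\mu=0$, which reads

$$\big[m(m-1)+k^2\big]^2=2m(m-1)^2. \tag{2.5}$$

Insert $m=ik+\sigma\sqrt k$ and divide by $k^3$. This gives $\sigma^2=i/2+O(k^{-1/2})$, locally uniformly in $\sigma$. By Rouché's theorem there are roots with $\sigma\to(1+i)/2$, so that $\mathrm{Re}\,m\sim\sqrt k/2$. Since $\delta g_{00}=(1-2m)t^{m-2}e^{ikz}$, the claim follows. ∎

Replacing $t$ by $1+\varepsilon t$ in the metric coefficients makes this background arbitrarily close to $\eta$ on a bounded region. Weakness of the field therefore does not remove the instability.

### 2.3 The nonlinear gauge

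Equation (2.2) suggests taking $\chi$, instead of $f$, as the auxiliary scalar. We impose

$$\det g=-1,\qquad \partial_\alpha\Big[g^{\alpha\beta}\big(\delta^\mu_\beta-\partial_\beta\partial^\mu\chi\big)\Big]=0, \tag{2.6}$$

with $\det(\delta^\mu_\beta-\partial_\beta\partial^\mu\chi)>0$.

These conditions are local and Poincaré covariant. The inverse metric is now minus the adjugate of $g$, so (2.6) and the Einstein tensor are polynomial in $g$, $\chi$ and their derivatives. The linearization of (2.6) is (2.1) with $2f=-\Box\chi$.

The second condition says that the functions $y^\mu=x^\mu-\partial^\mu\chi$ are harmonic coordinates. Let $\hat g$ be the metric in these coordinates, and put $\rho=\sqrt{-\det\hat g}$. The Legendre transform

$$\psi=\chi-\tfrac12\partial^\mu\chi\,\partial_\mu\chi$$

satisfies $d\psi=\partial_\mu\chi\,dy^\mu$. From now on derivatives refer to $y=(t,\mathbf y)$. Then $x^\mu=y^\mu+\partial^\mu\psi$. Since $\sqrt{-\det g}\,d^4x=\rho\,d^4y$, the condition $\det g=-1$ becomes

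$$\det(1+A)=\rho,\qquad A=A[\psi],\qquad A[\varphi]^\mu{}_\nu:=\partial^\mu\partial_\nu\varphi . \tag{2.7}$$

These steps are reversible. Solving the Einstein equations in the gauge (2.6) is thus equivalent to solving them in the harmonic gauge and then solving (2.7). We use the data

$$\psi=\partial_t\psi=0\quad\text{at } t=0, \tag{2.8}$$

for which $x=y$ on the initial surface.

The linearization of (2.7) is the operator

$$\mathcal P=c^{\mu\nu}\partial_\mu\partial_\nu,\qquad c^{\mu\nu}=\mathrm{adj}(1+A)^\mu{}_\alpha\,\eta^{\alpha\nu}.$$

The tensor $c$ is symmetric, and $\partial_\mu c^{\mu\nu}=0$ by Piola's identity.

**Theorem 2.** *Let $\hat g$ be any smooth metric in harmonic coordinates near $t=0$. Near that surface there is exactly one smooth solution of (2.7) and (2.8), and it defines coordinates satisfying (2.6).*

*Proof.* At $t=0$ the equation and the data give $A=\mathrm{diag}(\rho-1,0,0,0)$. Hence $c=\mathrm{diag}(1,-\rho,-\rho,-\rho)$, and (2.7) is strictly hyperbolic there. Local existence and uniqueness for nonlinear hyperbolic equations apply (Hörmander, 1997, §6.4). The map $y\mapsto x$ has Jacobian $\rho>0$ and is the identity on $t=0$. ∎

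## III. The global integration procedure

### 3.1 Statement

We work on $t\ge0$, and put

$$r=|\mathbf y|,\quad u=t-r,\quad v=t+r,\quad \tau_+=1+v,\quad \tau_-=1+|u|,\quad u_-=\max(-u,0).$$

The letter $Z$ denotes the translations, the Lorentz generators and $Z_0=y^\mu\partial_\mu$. A product of $|I|$ of them is written $Z^I$. With the angular gradient $\nabla_{\!\perp}$ and $\bar\partial=(\partial_v,\nabla_{\!\perp})$ one has the standard inequality

$$\tau_-|\partial\varphi|+\tau_+|\bar\partial\varphi|\lesssim\sum_Z|Z\varphi|. \tag{3.1}$$

Fix a smooth function $\zeta$ of $r/(1+t)$ which is $0$ for $r\le(1+t)/4$ and $1$ for $r\ge(1+t)/2$.

**Theorem 3.** *Let $N\ge10$ and $0<\delta\le1/20$. Let $\rho=1+\kappa\zeta/r+F$ be smooth, where $\kappa$ is a constant and*

$$|\kappa|\le\varepsilon,\qquad |Z^IF|\le\varepsilon\,\tau_+^{-1+\delta}(1+u_-)^{-10\delta}\ \ (|I|\le N),\qquad |\partial F|\le\varepsilon\,\tau_+^{-1}. \tag{3.2}$$

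*If $\varepsilon\le\varepsilon_0(N,\delta)$, then (2.7) and (2.8) have a unique smooth solution on $t\ge0$. It satisfies*

$$|\partial^2\psi|\lesssim\varepsilon,\qquad |Z^I\partial\psi|\lesssim\varepsilon\,\tau_+^{2\delta}\quad(|I|\le N-8). \tag{3.3}$$

Implicit constants depend only on $N$ and $\delta$.

The first bound in (3.3) cannot be replaced by a decaying one. Take $\psi=\varepsilon b(u)$, with $b$ supported in $(0,1)$, cut off near the axis. For large $r$ one has $\rho=(1+\varepsilon b'/r)^2$, which satisfies (3.2) up to a constant factor. Yet $\partial_u^2\psi=\varepsilon b''$.

The proof uses the vector field method (Klainerman, 1985). We measure tensors in a boosted frame, in which the non-decaying component of the Hessian is small. The multiplier combines the weights of Alinhac (2001) and Dafermos and Rodnianski (2010), in the manner of Hintz and Vasy (2020). The subtraction of the Coulomb part and the final integration along light rays follow Lindblad and Rodnianski (2010).

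### 3.2 The boosted frame

Put $\lambda=(\tau_+/\tau_-)^{1/2}$, and let $e_2,e_3$ be orthonormal and tangent to the spheres. Let $|U|_*$ be the Euclidean norm of the components of a tensor $U$ in the frame

$$\sqrt2\,\lambda\,\partial_v,\qquad \sqrt2\,\lambda^{-1}\partial_u,\qquad e_2,\qquad e_3 .$$

The metric $\eta$ has constant components in this frame, so contractions are bounded by products of these norms. The plain norm $|U|$ refers to Cartesian components. The two norms agree where $\lambda=1$, in particular at $t=0$.

**Lemma 1.** *For every tensor field $U$,*

$$(\tau_+\tau_-)^{1/2}|\partial U|_*\lesssim|U|_*+\sum_Z|\mathcal L_ZU|_* .$$

*For a scalar the term $|U|_*$ may be omitted.*

*Proof.* After multiplication by $(\tau_+\tau_-)^{1/2}$, the frame vectors are constant multiples of $\tau_+\partial_v$, $\tau_-\partial_u$ and $\lambda^{-1}\tau_+e_A$. Fix a point. It suffices to write each of them there as the value of a bounded constant combination $Y$ of the $Z$ with $|\partial Y|_*\lesssim1$. Indeed, $Y^\mu\partial_\mu U-\mathcal L_YU$ is a contraction of $\partial Y$ with $U$, and it vanishes for scalars.

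Let $\Omega$ be the boost in the radial direction of the point. There $2v\partial_v=Z_0+\Omega$ and $2u\partial_u=Z_0-\Omega$. The matrices $\partial Z_0$ and $\partial\Omega$ are diagonal in our frame. Adding translations, we obtain the first two vectors.

The vector $\tau_+e_A$ is the value of the sum of a translation, a boost and a rotation. The derivative of this sum interchanges $e_A$ with the $(t,r)$ plane, so its norm is $O(\lambda)$. The factor $\lambda^{-1}$ compensates for this. ∎

Applying the lemma to $d\varphi$ and then to scalars gives

$$|A[\varphi]|_*\lesssim(\tau_+\tau_-)^{-1/2}\sum_{|I|\le1}|dZ^I\varphi|_*\lesssim(\tau_+\tau_-)^{-1}\sum_{|I|\le2}|Z^I\varphi|. \tag{3.4}$$

### 3.3 The energy estimate

For $a>0$ define

$$w=\tau_+^{-a}q(u),\qquad q(u)=\begin{cases}\tau_-^{\delta},&u\le0,\\ \tau_-^{-1-\delta},&u\ge0.\end{cases}$$

Then $q'/q\le-\delta/\tau_-$ and $\int_u^\infty q\asymp\tau_-q$. On a slab $0\le t\le t_*$ put

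$$\|\varphi\|^2=\sup_t\int w\tau_-|\partial\varphi|^2d^3y+\iint w|d\varphi|_*^2\,d^4y .$$

**Lemma 2.** *Let $c=\eta+H$ be symmetric and divergence free. Suppose that $|H|+|H|_*+(\tau_+\tau_-)^{1/2}|\partial H|_*$ is everywhere smaller than a sufficiently small constant depending on $a$ and $\delta$. Then, uniformly in $t_*$,*

$$\|\varphi\|^2\lesssim\int_{t=0}w\tau_-|\partial\varphi|^2d^3y+\iint w\,\tau_+\tau_-\,|\mathcal P\varphi|^2d^4y .$$

*Proof.* Use the locally Lipschitz vector field

$$X=P\partial_v+Q\partial_u,\qquad Q=\Lambda\tau_+^{-a}\int_u^\infty q,\qquad P=Q+rw,$$

where the constant $\Lambda\ge1$ is fixed below. The current

$$j^\mu=c^{\mu\nu}\varphi_\nu\,X\varphi-\tfrac12X^\mu c^{\alpha\beta}\varphi_\alpha\varphi_\beta$$

satisfies $\partial_\mu j^\mu=\mathcal P\varphi\,X\varphi+\mathcal K+\mathcal K_H$, where

$$\mathcal K=2P_u\varphi_v^2+2Q_v\varphi_u^2-2\frac{P-Q}{r}\varphi_u\varphi_v+\frac12(P_v+Q_u)|\nabla_{\!\perp}\varphi|^2,$$

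$$\mathcal K_H=H^{\mu\nu}\partial_\mu X^\alpha\varphi_\nu\varphi_\alpha-\tfrac12\partial_\mu\big(X^\mu H^{\alpha\beta}\big)\varphi_\alpha\varphi_\beta .$$

We have $Q_u=-\Lambda w$, $(P-Q)/r=w$ and $\lambda^2\le1+2r/\tau_-$. It follows that

$$-P_u\ge w\Big(\Lambda+\frac{\delta r}{\tau_-}\Big)\ge\frac\delta2\lambda^2w,\qquad -Q_v\ge c_0\Lambda\lambda^{-2}w,\qquad -(P_v+Q_u)\ge\Big(\Lambda-\frac12\Big)w,$$

with $c_0>0$ independent of $\Lambda$. Moreover

$$2|\varphi_u\varphi_v|\le\frac\delta2\lambda^2\varphi_v^2+\frac2\delta\lambda^{-2}\varphi_u^2 .$$

For large $\Lambda$, therefore, $-\mathcal K\gtrsim w|d\varphi|_*^2$.

Next, $P\asymp w\tau_+$ and $Q\asymp w\tau_-$. Both frame components of $X$ are thus comparable to $w(\tau_+\tau_-)^{1/2}$. The nonzero frame components of $\partial X$ are $P_v$, $Q_u$, $\lambda^{-2}P_u$, $\lambda^2Q_v$ and $(P-Q)/2r$. All of them are $O(w)$. By the hypothesis on $H$, the term $\mathcal K_H$ is absorbed in $-\mathcal K$.

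Integrate over the part of $r+2t\le L$ below a given time. Since $|H|$ is small, the upper and lateral boundaries are spacelike for $c$, and $\partial_t$ is uniformly timelike. Since $|H|_*$ is small, $X$ and $X-\frac12Q\partial_t$ are timelike for $c$. Hence the lateral flux is nonnegative. The upper flux is at least that of $\frac12Q\partial_t$, whose density is comparable to $w\tau_-|\partial\varphi|^2$.

At $t=0$ we have $|j^0|\lesssim w\tau_-|\partial\varphi|^2$. Finally $|X\varphi|\lesssim w(\tau_+\tau_-)^{1/2}|d\varphi|_*$. Apply the Cauchy–Schwarz inequality and let $L\to\infty$. ∎

**Lemma 3.** *Put $W=\tau_+^{a/2-1}q^{-1/2}$. Suppose that $\|Z^I\varphi\|\le\varepsilon$ for $|I|\le n$, and that $|Z^I\varphi|\le\varepsilon W$ at $t=0$ for $|I|\le n-2$. Then $|Z^I\varphi|\lesssim\varepsilon W$ on the slab for $|I|\le n-2$.*

*Proof.* The Klainerman–Sobolev inequality states that

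$$\tau_+\tau_-^{1/2}|\Phi|\lesssim\sum_{|K|\le2}\|Z^K\Phi(t,\cdot)\|_{L^2}.$$

There is a smooth weight $\tilde w\asymp(w\tau_-)^{1/2}$ with $|Z^K\tilde w|\lesssim\tilde w$. To obtain it, replace $\tau_+$ by $\tau=(1+t^2+r^2)^{1/2}$ and $u$ by $uv/\tau$, and smooth the corner at $u=0$.

Taking $\Phi=\tilde w\,\partial Z^I\varphi$ gives $|\partial Z^I\varphi|\lesssim\varepsilon W/\tau_-$. Now integrate in $u$ at fixed $v$, starting from $t=0$. Along this path $\tau_+$ is constant and $W$ increases, and $\int_{-\infty}^uq^{-1/2}\tau_-^{-1}du'\lesssim q(u)^{-1/2}$. ∎

### 3.4 Proof of Theorem 3

**The Coulomb part.** Say that a function has order $p$ if its derivatives of each order $j$ are $O(\tau_+^{p-j})$. The fields $Z$ preserve the order.

Put $\hat Z=Z$, except that $\hat Z_0=Z_0-2$. Then $A[\hat Z\varphi]=\mathcal L_ZA[\varphi]$. We write $A^I=\mathcal L_Z^IA$.

The function $\psi_0=\kappa\zeta t^2/2r$ has order $1$ and satisfies (2.8). For $r\ge(1+t)/2$ it obeys $\Box\psi_0=\kappa/r$. Put $A_0=A[\psi_0]$. We claim that

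$$|A_0^I|\lesssim\varepsilon\tau_+^{-1},\qquad |A_0^I|_*\lesssim\varepsilon(\tau_+\tau_-)^{-1/2}. \tag{3.5}$$

The first bound is clear. It implies the second for $r\le(1+t)/2$, where $\lambda\lesssim1$, and elsewhere for all components except the $vv$ component.

For $r\ge(1+t)/2$, the function $\hat Z^I\psi_0$ is a sum of homogeneous functions of integer degree at most $1$. Those of degree at most $0$ have Hessian $O(\varepsilon\tau_+^{-2})$. The Hessian of the part of degree $1$ annihilates $v\partial_v+u\partial_u$, so its $vv$ component is $O(\varepsilon\tau_-^2\tau_+^{-3})$. Multiplication by $\lambda^2$ gives (3.5).

Write $\psi=\psi_0+\phi$ and $B=A[\phi]$. Then (2.7) reads

$$\det(1+A_0+B)-\det(1+A_0)=\tilde F,\qquad \tilde F:=\rho-\det(1+A_0). \tag{3.6}$$

The function $\tilde F$ differs from $F$ by a function of order $-2$ and a function of order $-1$ supported in $r\le(1+t)/2$. Both carry a factor $\kappa$. So $\tilde F$ satisfies (3.2) up to a constant.

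We may assume that $\tilde F$ has compact support. Multiplying it by a cutoff in $|y|/L$, and redefining $\rho$ through (3.6), preserves these bounds uniformly in $L\ge1$. By finite propagation speed, the resulting solutions agree on the regions $r+2t\le L$, which exhaust $t\ge0$. Uniqueness follows in the same way from local uniqueness.

**The initial values.** Equation (3.6) is affine in $\partial_t^2\phi$, with a coefficient equal to $1$ at $t=0$. Every other term on its left side contains a factor $\partial_i\partial_\mu\phi$. Induction on the number of time derivatives gives

$$|\partial^\alpha\phi|\lesssim\varepsilon(1+r)^{1-9\delta-|\alpha|}\qquad(t=0,\ |\alpha|\le N+2). \tag{3.7}$$

**The continuity argument.** By the local theory, $\phi$ exists on some slab and has compact support in space. It can be continued as long as $|B|$ stays small and its derivatives up to fourth order stay bounded. Assume that on $0\le t\le t_*$

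$$|B|+\sum_{|I|\le N-4}|B^I|_*\le\sqrt\varepsilon . \tag{3.8}$$

By (3.7) this holds for small $t_*$. We shall improve the right side to $C\varepsilon$ and prove (3.3), uniformly in $t_*$. That proves the theorem.

The tensor $H=c-\eta$ is a polynomial in $A$ without constant term. By (3.5), (3.8) and Lemma 1, it satisfies the hypothesis of Lemma 2.

*Step 1: the estimate for $\phi$.* Write

$$\det(1+A)=1+\sum_{k=1}^4\sigma_k(A,\dots,A),$$

where the symmetric multilinear forms $\sigma_k$ are complete contractions. They obey Leibniz's rule for $\mathcal L_Z$ and are bounded by the product of the norms $|\cdot|_*$ of their arguments.

Apply $Z^I$ to (3.6), with $|I|\le N$. This gives $\mathcal P\hat Z^I\phi=Z^I\tilde F$ up to terms $\sigma_k$ with $k\ge2$, whose arguments are of the form $A_0^J$ or $B^J$. Each such term contains at least one $B^J$. Every $B^J$ has $|J|\le N-1$, and at most one has $|J|>N/2$. Since $N/2\le N-4$, (3.4), (3.5) and (3.8) give

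$$|\mathcal P\hat Z^I\phi|\lesssim|Z^I\tilde F|+\sqrt\varepsilon\,(\tau_+\tau_-)^{-1/2}\sum_{|J|\le N}|dZ^J\phi|_* .$$

Use Lemma 2 with $a=4-10\delta$ and sum over $I$. The last term is absorbed on the left. By (3.7) the initial term is bounded by $C\varepsilon^2\int(1+r)^{-1-7\delta}dr$. Since $d^4y=\frac12r^2du\,dv\,d\omega$, the source term is bounded by a constant times

$$\varepsilon^2\int_0^\infty\tau_+^{-3+12\delta}\int_{-v}^vq\,\tau_-(1+u_-)^{-20\delta}\,du\,dv\lesssim\varepsilon^2\int_0^\infty\tau_+^{-1-7\delta}dv .$$

Thus $\|Z^I\phi\|\lesssim\varepsilon$ for $|I|\le N$. Lemma 3 gives

$$|Z^I\phi|\lesssim\varepsilon\tau_+^{1-5\delta}\tau_-^{(1+\delta)/2}\qquad(|I|\le N-2).$$

By (3.4) and (3.5),

$$|B^I|_*+|A^I|_*\lesssim\varepsilon\,\tau_+^{-5\delta}\tau_-^{(\delta-1)/2}\qquad(|I|\le N-4). \tag{3.9}$$

This improves the sum in (3.8).

*Step 2: the estimate for the displacement.* Each component $\xi=\partial_\mu\psi$ satisfies $\mathcal P\xi=\partial_\mu\rho$. By (3.1) and (3.2),

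$$|Z^I\partial\rho|\lesssim\varepsilon\,\tau_+^{-1+\delta}\tau_-^{-1}\qquad(|I|\le N-1). \tag{3.10}$$

Commute with $Z^I$, $|I|\le N-4$. The commutators are terms $\sigma_k$, $k\ge2$, with one argument $A[\hat Z^J\xi]$, $|J|<|I|$. Their other arguments are controlled by (3.9).

Use Lemma 2 with $a=2+4\delta$. At $t=0$ we have $|Z^I\xi|\lesssim\varepsilon$ and $|\partial Z^I\xi|\lesssim\varepsilon/(1+r)$. The initial term is therefore bounded by $C\varepsilon^2\int(1+r)^{-1-3\delta}dr$. The norms $\|Z^I\xi\|$ are finite for the same reason, since $\xi=\partial_\mu\psi_0$ outside a compact part of the slab. The commutators are thus absorbed as before. The source term is bounded by a constant times

$$\varepsilon^2\int_0^\infty\tau_+^{-1-2\delta}\int_{-v}^vq\,\tau_-^{-1}du\,dv\lesssim\varepsilon^2\int_0^\infty\tau_+^{-1-\delta}dv .$$

Lemma 3 now gives

$$|Z^I\xi|\lesssim\varepsilon\,\tau_+^{2\delta}\tau_-^{(1+\delta)/2}\qquad(|I|\le N-6). \tag{3.11}$$

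*Step 3: comparison with the flat wave equation.* Move all terms containing $A$ to the right side of the commuted equation. By (3.4), (3.9) and (3.11) they are $O(\varepsilon^2\tau_+^{-1-3\delta}\tau_-^{\delta-1})$. Hence

$$|\Box\hat Z^I\xi|\lesssim|Z^I\partial\rho|+\varepsilon^2\tau_+^{-1}\tau_-^{-1}\qquad(|I|\le N-8). \tag{3.12}$$

In Kirchhoff's formula the initial data contribute $O(\varepsilon)$, because the mean of $1/r$ over any sphere of radius $t$ is at most $1/t$. The retarded Green function is positive, so the source may be replaced by the radial majorant from (3.10). Its contribution is at most

$$\frac{C\varepsilon}{r}\int_{|u|}^{v}\int_{-v'}^{u}\frac{(1+v')^{\delta}}{1+|u'|}\,du'dv'\lesssim\varepsilon\,\tau_+^{\delta}\log\tau_+ ,$$

since $v-|u|\le2r$. This proves the second bound in (3.3). By (3.1),

$$|\bar\partial\xi|\lesssim\varepsilon\,\tau_+^{-1+2\delta},\qquad |\partial\xi|\lesssim\varepsilon\,\tau_+^{2\delta}\tau_-^{-1}. \tag{3.13}$$

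*Step 4: the transversal derivative.* It remains to bound $\partial_u\xi$ in the region $r\ge(1+t)/2$. The last hypothesis in (3.2), together with (3.12), gives $|\Box\xi|\lesssim\varepsilon/\tau_+$. With the Laplacian $\Delta_\omega$ of the unit sphere,

$$4|\partial_v\partial_u(r\xi)|=|r\Box\xi+r^{-1}\Delta_\omega\xi|\lesssim\varepsilon .$$

Follow the outgoing ray backwards until it meets $t=0$ or $r=(1+t)/2$. There $\tau_-\asymp\tau_+$, so $|\partial_u(r\xi)|\lesssim\varepsilon\tau_+^{2\delta}$. The ray has length $O(r)$. Integration gives $|\partial_u(r\xi)|\lesssim\varepsilon r$, and hence $|\partial_u\xi|\lesssim\varepsilon$.

Thus $|A|+|B|\lesssim\varepsilon$. This improves the remaining part of (3.8) and completes the proof. ∎

### 3.5 The global solution of the Einstein equations

Consider smooth asymptotically flat data on $\mathbb R^3$ for the Einstein equations, in vacuum or with a massless scalar field, satisfying the constraints. They consist of a metric $(1+\vartheta(r)M/r)\delta_{ij}+p_{ij}$, a second fundamental form $k_{ij}$ and scalar data $\Phi_0,\Phi_1$. The cutoff $\vartheta$ is $0$ below $1/2$ and $1$ above $3/4$. For some $0<\beta<1$ and $n\ge13$, assume that

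$$M+\sum_{|\alpha|\le n}\big\|(1+r)^{1/2+\beta+|\alpha|}\nabla^\alpha(\nabla p,\,k,\,\nabla\Phi_0,\,\Phi_1)\big\|_{L^2}\le\varepsilon . \tag{3.14}$$

Lindblad and Rodnianski (2010, Theorem 1.1 and Proposition 10.1) prove the following for small $\varepsilon$. The development is future causally geodesically complete and has global harmonic coordinates on $t\ge0$. In our signature, $\hat g=\eta-h$ with $h=h^0+h^1$ and

$$h^0_{\mu\nu}=\vartheta(r/t)\vartheta(r)\frac Mr\delta_{\mu\nu},\qquad |Z^Ih^1|\le C\varepsilon\,\tau_+^{-1+C\varepsilon}(1+u_-)^{-\beta}\quad(|I|\le n-3). \tag{3.15}$$

Moreover, for $U\in\{\partial_v,e_2,e_3\}$ and $V\in\{\partial_u,\partial_v,e_2,e_3\}$,

$$|U^\mu V^\nu\partial h_{\mu\nu}|\le C\varepsilon\,\tau_+^{-1}. \tag{3.16}$$

**Theorem 4.** *Let $0<\delta\le\min(\beta/10,1/20)$, and let $\varepsilon$ in (3.14) be sufficiently small. Then the whole future development is covered by coordinates $x\in[0,\infty)\times\mathbb R^3$ in which (2.6) holds. They are uniquely determined by the harmonic coordinates $y$ and by (2.8). Moreover $|x-y|\le C\varepsilon\tau_+^{2\delta}$ and, with $\ell_\mu=\partial_\mu u$,*

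$$g_{\mu\nu}=\eta_{\mu\nu}+\alpha\,\ell_\mu\ell_\nu+O\big(\varepsilon\tau_+^{-1+2\delta}\big),\qquad |\alpha|\le C\varepsilon\min\big(1,\ \tau_+^{2\delta}\tau_-^{-1}\big). \tag{3.17}$$

*Here $g$ is evaluated at $x(y)$ and the right side at $y$. In particular $|g-\eta|\le C\varepsilon$ everywhere.*

*Proof.* We have $\rho=1-\frac12\eta^{\mu\nu}h_{\mu\nu}+O(h^2)$. The contribution of $h^0$ to the linear term is $\vartheta(r/t)\vartheta(r)M/r$. It differs from $M\zeta/r$ by $M$ times a function of order $-1$ supported in $u_-\le1$. The nonlinear terms and their $Z$ derivatives are $O(\varepsilon^2\tau_+^{-2+C\varepsilon})$.

The trace of $\partial h$ involves only the components in (3.16). Hence (3.2) holds with $\kappa=M$, $N=n-3$ and $C\varepsilon$ in place of $\varepsilon$. Let $\psi$ be the solution given by Theorem 3.

The map $x=y+\partial\psi$ has derivative $1+O(\varepsilon)$ on a convex set. It is therefore bi-Lipschitz onto its image. It is the identity on $t=0$, and $\partial_tx^0>0$. Its image is thus an open and closed subset of the half space, and the map is a diffeomorphism of the half space onto itself. By Section 2.3, (2.6) holds.

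The tensor $A_{\mu\nu}=\partial_\mu\partial_\nu\psi$ is symmetric. By (3.13), all its components in the frame $\partial_u,\partial_v,e_2,e_3$ are therefore $O(\varepsilon\tau_+^{-1+2\delta})$, except the $uu$ component. So

$$A_{\mu\nu}=\psi_{uu}\,\ell_\mu\ell_\nu+O(\varepsilon\tau_+^{-1+2\delta}).$$

Insert this into $g=(1+A)^{-T}\hat g\,(1+A)^{-1}$, and use (3.15) and $\ell^\mu\ell_\mu=0$. This gives (3.17) with $\alpha=-2\psi_{uu}$. The bound on $\alpha$ follows from (3.3) and (3.13). ∎

To leading order the metric (3.17) has Kerr–Schild form. The coefficient $\alpha$ is the nonlinear counterpart of (2.3).

## IV. The Newtonian potential

Define the exact potential by

$$e^{2f}=\det\Big(\frac{\partial y}{\partial x}\Big)=\rho^{-1}. \tag{4.1}$$

To first order this is $2f=-\Box\chi$, as in (2.2).

Let $\hat\Gamma$ be the Christoffel symbols of $\hat g$. They satisfy $\hat g^{\mu\nu}\hat\Gamma^\alpha_{\mu\nu}=0$ and $\hat\Gamma^\alpha_{\mu\alpha}=\partial_\mu\log\rho$. Differentiating the first identity gives

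$$\hat g^{\mu\nu}\partial_\alpha\hat\Gamma^\alpha_{\mu\nu}=2\hat g^{\mu\nu}\hat\Gamma^\alpha_{\mu\beta}\hat\Gamma^\beta_{\nu\alpha}.$$

The curvature scalar then takes its familiar harmonic form

$$-\Box_g\log\rho+\hat g^{\mu\nu}\hat\Gamma^\alpha_{\mu\beta}\hat\Gamma^\beta_{\nu\alpha}.$$

Equating it to $-8\pi GT$ yields

$$\Box_gf=-4\pi GT-\tfrac12\,\hat g^{\mu\nu}\hat\Gamma^\alpha_{\mu\beta}\hat\Gamma^\beta_{\nu\alpha}. \tag{4.2}$$

This is the exact version of the trace equation of Hitzer and Dehnen. For weak static fields it reduces to Poisson's equation. On the space-times of Theorem 4 one has $|f|\le C\varepsilon\tau_+^{-1+\delta}$.

## V. Exact solutions for static spheres

For a regular static fluid sphere the gauge (2.6) can be found by quadrature, at any field strength. Let the sphere have radius $R$, density $\rho_m$ and pressure $p$, and write

$$ds^2=e^{2a}dt^2-e^{2b}dr_S^2-r_S^2d\Omega^2,\qquad a+b=0\ \text{ for } r_S\ge R .$$

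The time $t$ is harmonic. The harmonic radius $s(r_S)$ is the regular solution of

$$(e^{a-b}r_S^2s')'=2e^{a+b}s .$$

We take $s'(0)>0$; then $s$ is positive and increasing. Keep $t$ and the angles, and introduce the radius

$$\bar r^{\,3}=3\int_0^{r_S}e^{a+b}\sigma^2d\sigma . \tag{5.1}$$

The associated Cartesian coordinates have $\det g=-1$. They differ from the harmonic coordinates by a spherically symmetric radial field, which is a gradient. Hence (2.6) holds.

The field equations give $(a+b)'=4\pi Gr_Se^{2b}(\rho_m+p)$. Integrating (5.1) by parts, we find outside the sphere

$$r_S^3=\bar r^{\,3}+r_0^3,\qquad r_0^3=4\pi G\int_0^Re^{a+3b}(\rho_m+p)\,\sigma^4d\sigma . \tag{5.2}$$

This is the form in which Schwarzschild (1916) wrote the exterior field.

To first order, $r_0^3=G\int\rho_m\,r^2d^3x$ and $r_S^2=\bar r^{\,2}(1+2r_0^3/3\bar r^{\,3})$. For total mass $M$ this gives

$$r_0^3=\tfrac35GMR^2\quad\text{(homogeneous sphere)},\qquad r_0^3=\Big(1-\frac6{\pi^2}\Big)GMR^2\quad\text{(polytrope with } p\propto\rho_m^2).$$

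These values reproduce the coefficients $\frac25$ and $2(\frac13-\frac2{\pi^2})$ in equation (5.15) of Hitzer and Dehnen. Their $r^{-3}$ terms thus measure the second moment of the mass distribution.

## VI. Conclusions

The gauge of Hitzer and Dehnen extends to the full Einstein equations in the covariant, polynomial form (2.6). It exists locally for all data. It exists globally for the small data (3.14), and there the metric stays uniformly close to $\eta$. The direct extension (2.4) already fails at the level of the linearized Cauchy problem on a flat background.

Theorem 3 uses no field equations. It applies to any matter model whose harmonic metric satisfies (3.2). It does not cover data falling off more slowly than $1/r$, or dynamical space-times with permanently localized matter. The gauge also has a cost that is already present in the linear theory: one null component of the metric need not decay along outgoing light rays.
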